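# The electric conductivity of the non-conformal holographic quark-gluon plasma from the minimum of its Euclidean correlator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic estimates of the electric conductivity of the quark-gluon plasma (QGP) rely on parametrizations of a scalar potential $V(\phi)$ and a gauge coupling $f(\phi)$. We show that both functions can be eliminated. In every such model, $\sigma_{DC}$ and ${\rm Re}\,\sigma(\omega)$ follow from one explicit linear system whose only input is the Taylor expansion of the Euclidean correlator $G_E(\tau)$ about its minimum. The error decreases geometrically with the number of Taylor coefficients. An error $\epsilon$ in $G_E$ produces an error bounded by a power of $\epsilon$, whereas positivity and analyticity near the real axis allow no better than a power of $1/\ln(1/\epsilon)$. We also prove that the downward shift of $G_E$ found numerically by Finazzo and Noronha occurs for every potential and every non-increasing gauge coupling, on the whole interval $1/4\le\tau T\le3/4$. This gives a test of the entire class of models against lattice data.

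## 1 Introduction

Near the deconfinement crossover the QGP is strongly coupled and far from conformal. One of the few ways to compute its real-time response in this regime is the gauge/gravity duality [1], with a bulk scalar that breaks conformal invariance and a bulk gauge field dual to the conserved current [2].

Finazzo and Noronha [3] used such a model to compute the electric conductivity. They fitted one potential $V(\phi)$ to the lattice equation of state and three trial couplings $f(\phi)$ to the charge susceptibility. They found that $\sigma_{DC}/T$ falls towards the transition and that the minimum of $G_E$ falls with it, and they proposed this shift as a rough indicator of $\sigma_{DC}$. Like Teaney [4], they concluded that recovering the spectral function from $G_E$ would demand very precise data. Later work has added finite density, Bayesian calibration and data-driven couplings [5–7], but it still proceeds numerically from a chosen ansatz.

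On the lattice the conductivity has to be inferred from $G_E$ [8, 9]. An exact continuation algorithm exists [10], but it requires an ultraviolet subtraction and its errors are hard to quantify [11]. Positivity gives rigorous bounds on smeared spectral functions [12], though not on the value at one frequency. The recursion method estimates transport coefficients from spectral moments, with errors that fall at best as a power of the number of moments in the analysis of Ref. [13].

Holographic correlators have more structure. Their spectral functions vanish only at the Matsubara frequencies [14, 15], a property that has been linked to the smoothness of Lanczos coefficients [16]. Inverse scattering recovers the bulk from real-frequency data [17]. With Euclidean data the problem is a radial Calderón problem, which in general is only logarithmically stable. Ref. [18] obtained power-law stability for a special family of perturbations, on regions that exclude the centre. In our setting the centre is the horizon, where $\sigma_{DC}$ is determined.

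In this paper we use the restriction on the zeros to replace the rough indicator of Ref. [3] by an exact formula with a proven error. The formula is Eq. (4.4), its error bound is Eq. (4.5), and its stability is Eq. (4.10). It involves neither $V$ nor $f$, and it needs no short-distance subtraction. We then prove the downward shift, Eq. (5.1), and determine what it implies for $\sigma_{DC}$. To our knowledge these results are new. They are analytic, and the constants in the error bounds are far from optimized.

Section 2 defines the models, and Section 3 derives the bounds on the AC conductivity that we need. Section 4 contains the reconstruction formula. Section 5 treats the shift of the correlator and compares it with lattice data. We conclude in Section 6.

## 2 Non-conformal holographic models

We consider the action

$$S=\int d^5x\sqrt{-g}\left[\frac{1}{2\kappa^2}\Big(\mathcal R-\frac{(\partial\phi)^2}{2}-V(\phi)\Big)-\frac{f(\phi)}{4}F_{MN}F^{MN}\right],\tag{2.1}$$

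where $V$ and $f>0$ are arbitrary real analytic functions. The background is a neutral, asymptotically AdS$_5$ black brane with a regular horizon,

$$ds^2=\frac{1}{u(z)^2}\Big(-h\,dt^2+d\mathbf x^2+\frac{dz^2}{h}\Big).\tag{2.2}$$

At the boundary $z=0$ we have $u=0$, $u_z=h=1$ and $f=f_0$, and the scalar vanishes as a positive power of $z$. **We use units in which $2\pi T=1$**, except where $T$ is written explicitly. With $y=u/u(z_h)$, the field equations give

$$u_{zz}=\tfrac16u\,\phi_z^2,\qquad h_z=-2y^3,\qquad (h\phi_z/u^3)_z=u^{-5}\,dV/d\phi.\tag{2.3}$$

Let $x=\int_0^z dz/h$ be the tortoise coordinate, and let a prime denote $d/dx$. At zero spatial momentum the gauge field depends on the background only through

$$\Sigma(x)=\frac{f(\phi)}{u},\qquad \lambda(x)=-\frac{\Sigma'}{\Sigma},\tag{2.4}$$

and $\sigma_{DC}=\Sigma(\infty)$ [19]. Sections 3 and 4 use only three properties of this profile.

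1. $\Sigma$ is smooth and positive, $x\Sigma\to f_0$ as $x\to0$, and $\Sigma(\infty)>0$.
2. $K\equiv\exp\int_0^\infty\lambda_-\,dx$ is finite, where $\lambda_-=\max(-\lambda,0)$.
3. There is a $q\in(0,1)$ such that
$$\lambda=\sum_{k\ge1}\lambda_ke^{-2kx}\quad\text{for }e^{-2x}\le q,\qquad \sum_{k\ge1}|\lambda_k|q^k\le1.\tag{2.5}$$

The first property is immediate. The second holds because $u$ increases and $\ln f$ has finite variation between the boundary and the horizon.

The third expresses analyticity at the horizon. Integrating Eqs. (2.3) from $z_h$ gives $\phi_z$ as $u^3$ times a ratio of two integrals that vanish at $z_h$, the denominator linearly. The resulting iteration for $(u,\phi)$ is a contraction on holomorphic functions in a small disc about $z_h$, so the background is analytic there. Since $h_z(z_h)=-2$, the function $e^{-2x}$ is an analytic coordinate vanishing at the horizon. Eq. (2.5) then holds for small enough $q$.

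Below, $C$ and $c$ denote positive constants. They depend only on $q$, $K$, $\sigma_{DC}$, $\sup_{x\le1}x\Sigma$ and, where it appears, a frequency cutoff $\Omega$.

### 2.1 Comparison with the conformal plasma

A subscript $c$ denotes AdS$_5$-Schwarzschild at the same temperature, with $f\equiv f_0$. We call a model *monotone* if $f(\phi(z))$ does not increase towards the horizon. The three models of Ref. [3] are monotone. We now show that every monotone model obeys

$$\lambda(x)\ge\lambda_c(x)>0\qquad\text{for all }x>0.\tag{2.6}$$

By Eq. (2.3), $y_z$ is non-decreasing. Hence $h=2\int_z^{z_h}y^3dz\le(1-y^4)/2y_z$, which means $y'\le(1-y^4)/2$. The conformal solution saturates this inequality, so $y(x)\le y_c(x)$.

Next, the function $\ell=u/u'$ vanishes at $x=0$ and satisfies

$$\ell'=1+2y^3\ell-\frac{u\,u_{zz}}{u_z^2}\le1+2y_c^3\,\ell.\tag{2.7}$$

The conformal solution again gives equality, so $\ell\le\ell_c$. Since $\lambda=1/\ell-(\ln f)'$, Eq. (2.6) follows.

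Thus $\Sigma/\Sigma_c$ is non-increasing, from 1 at the boundary to $\sigma_{DC}/\sigma_{DC,c}$ at the horizon. If $\sigma_{DC}=\sigma_{DC,c}$, all the inequalities above are equalities. Then $u_{zz}=0$ and $f$ is constant, so the model is conformal.

## 3 AC electric conductivity

Put $\nu=-i\omega$. The Maxwell equation $(\Sigma a')'=\nu^2\Sigma a$ is equivalent to

$$a'=-\nu b,\qquad b'=-\nu a+\lambda b.\tag{3.1}$$

We normalize the infalling solution by $e^{\nu x}(a,b)\to(1,1)$ at the horizon. The conductivity is the boundary value of $\Sigma b/a$, up to an imaginary contact term [19]. For real $\omega$ the flux $\Sigma\,{\rm Re}(\bar ab)$ is constant and equals $\sigma_{DC}$. Therefore

$$\sigma_1(\omega)\equiv{\rm Re}\,\sigma(\omega)=\frac{\sigma_{DC}}{|F(-i\omega)|^2},\qquad F(\nu)\equiv a(0,\nu).\tag{3.2}$$

The location of the poles of the Jost function $F$ is known [14, 15]. We also need uniform bounds on $F$, which we derive here.

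Introduce the adjoint system

$$P'=\nu v,\qquad v'=\nu P-\lambda v,\qquad P(0)=1,\quad v(0)=0.\tag{3.3}$$

Its integral form is $P=1+\nu^2\int_0^x\Sigma\psi\,dx$ and $v=\nu\Sigma\psi$, where $\psi=\int_0^x(P/\Sigma)\,dx$. Iteration gives a solution that is entire in $\nu$. We have

$$(|P|^2+|v|^2)'=4\,{\rm Re}\,\nu\;{\rm Re}(\bar Pv)-2\lambda|v|^2,$$

and the same identity with the opposite overall sign holds for $(a,b)$. Integrating from the boundary in the first case and from the horizon in the second gives

$$|P|^2+|v|^2\le K^2e^{2x|{\rm Re}\,\nu|},\qquad |a|^2+|b|^2\le2K^2e^{-2x\,{\rm Re}\,\nu}.\tag{3.4}$$

The second bound is for ${\rm Re}\,\nu\ge0$. The combination $aP+bv$ does not depend on $x$. Evaluating it at the two ends gives

$$F=aP+bv,\qquad F=\lim_{x\to\infty}e^{-\nu x}(P+v)\quad({\rm Re}\,\nu\ge0).\tag{3.5}$$

### 3.1 Bounds in the physical half plane

Let ${\rm Re}\,\nu\ge0$. Then $({\rm Re}(\bar Pv)/\Sigma)'={\rm Re}\,\nu\,(|P|^2+|v|^2)/\Sigma\ge0$, so ${\rm Re}(\bar Pv)\ge0$. It follows that both $|P|$ and $|v|$ are at most $|P+v|$. From $(P+v)'=\nu(P+v)-\lambda v$ we then get $|P+v|'\ge({\rm Re}\,\nu-|\lambda|)|P+v|$. Hence, for any $x_0>0$,

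$$|F|\ge e^{-x_0{\rm Re}\,\nu}\,|P(x_0)|\,e^{-\int_{x_0}^\infty|\lambda|dx}\ge e^{-x_0|\nu|}\,|P(x_0)|\,\frac{\sigma_{DC}}{K^2\Sigma(x_0)}.$$

The integral equation gives $|P(x_0)-1|\le\frac12K^2|\nu x_0|^2e^{|\nu|x_0}$. Taking $x_0=c/(1+|\nu|)$ with $c$ small, we obtain

$$|F(\nu)|\ge\frac{c}{1+|\nu|}\qquad({\rm Re}\,\nu\ge0).\tag{3.6}$$

For real $\omega$, $P$ is real and $v$ is imaginary. Eqs. (3.4) and (3.5) then give $|F|\le K$, by the classical energy argument of Sonin [20]. Altogether,

$$\frac{\sigma_{DC}}{K^2}\le\sigma_1(\omega)\le C(1+\omega^2).\tag{3.7}$$

### 3.2 Continuation to all complex frequencies

Insert $(a,b)=e^{-\nu x}\sum_{k\ge0}(a_k,b_k)e^{-2kx}$ into Eq. (3.1), with $a_0=b_0=1$. For $k\ge1$ this gives

$$\binom{a_k}{b_k}=-\frac14\Big(\frac1k\mp\frac1{k+\nu}\Big)\sum_{j=1}^k\lambda_jb_{k-j}.\tag{3.8}$$

Suppose that $\nu$ is at distance at least $1/2$ from the negative integers. The prefactors then have modulus at most $3/4$, and Eq. (2.5) implies $\sum|a_k|q^k\le4$ and $\sum|b_k|q^k\le4$.

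Near $\nu=-k$, the factor $1/(k+\nu)$ occurs at most once in each term of the iteration. The same estimate therefore shows that the pole there is at most simple.

We now evaluate $F=aP+bv$ at the point $x_1$ where $e^{-2x_1}=q$. With Eq. (3.4), this gives $|F|\le4\sqrt2K\,e^{x_1(|{\rm Re}\,\nu|-{\rm Re}\,\nu)}$ at distance at least $1/2$ from the poles. Define

$$Y(\nu)=\frac{F(\nu)F(-\nu)}{\sigma_{DC}},\qquad\text{so that}\qquad Y(-i\omega)=\frac1{\sigma_1(\omega)}.$$

The function $Y$ is even and meromorphic, and its only possible poles are simple ones at the nonzero integers. At distance at least $1/2$ from these points,

$$|Y(\nu)|\le\frac{32K^2}{\sigma_{DC}}\;q^{-|{\rm Re}\,\nu|}.\tag{3.9}$$

The quasinormal modes, which produce the structure in $\sigma(\omega)$ near the transition, are zeros of $Y$. They do not obstruct a polynomial approximation of $1/\sigma_1$, and this is why we reconstruct $1/\sigma_1$.

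## 4 Calculation of the electric conductivity and charge diffusion constant from Euclidean data

The Euclidean correlator of one spatial component of the current is

$$G_E(\tau)=\frac1\pi\int_0^\infty d\omega\,\omega\,\sigma_1(\omega)\frac{\cosh\omega(\tau-\pi)}{\sinh\pi\omega},\qquad0<\tau<2\pi.\tag{4.1}$$

Ref. [3] omits the factor $1/\pi$. Let $Q_M(\omega)=\prod_{j=1}^M(1+\omega^2/j^2)$, and let $Q=Q_\infty=\sinh(\pi\omega)/\pi\omega$. The derivatives of $G_E$ at its minimum are the thermal moments used on the lattice [9],

$$m_k=G_E^{(2k)}(\pi)=\frac1{2\pi^2}\int_{-\infty}^\infty d\omega\,\omega^{2k}\frac{\sigma_1}{Q}.\tag{4.2}$$

We also need the model-independent numbers

$$d_j^{(M)}=\frac1{2\pi^2}\int_{-\infty}^\infty d\omega\,\omega^{2j}\frac{Q_M}{Q}=\frac{(2M+1)!}{\pi\,M!^2}\,\frac{d^{2j}}{d\theta^{2j}}\Big(2\cos\frac\theta2\Big)^{-2M-2}\bigg|_{\theta=0}.\tag{4.3}$$

The second form follows from $Q_M/Q=|\Gamma(M+1+i\omega)|^2/M!^2$ and the standard integral $\int|\Gamma(\alpha+i\omega)|^2e^{\omega\theta}d\omega=2\pi\Gamma(2\alpha)(2\cos\frac\theta2)^{-2\alpha}$.

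### 4.1 DC and AC conductivity

Choose integers $1\le M<n$. Solve the following linear system, whose matrix is positive definite, and form the polynomial $p$:

$$\boxed{\;\sum_{k=0}^nm_{j+k}\,p_k=d_j^{(M)}\quad(j=0,\dots,n),\qquad p(\omega)=\sum_{k=0}^np_k\,\omega^{2k}.\;}\tag{4.4}$$

Our main result is that, in every model of Section 2 and for every $\Omega>0$,

$$\boxed{\;\sup_{|\omega|\le\Omega}\left|\frac{p(\omega)}{Q_M(\omega)}-\frac1{{\rm Re}\,\sigma(\omega)}\right|\le C\,n^{5/2}\Big(\frac{5M}{qn}\Big)^M,\;}\tag{4.5}$$

with $C$ independent of $n$ and $M$. The model need not be monotone.

For $M=\lfloor qn/15\rfloor$ the error is $O(n^{5/2}3^{-qn/15})$, so the convergence is geometric. The choice $M=\lfloor n/\ln n\rfloor$ requires no information about the model and gives an error $O(e^{-n/\ln n})$. With either choice,

$$\sigma_{DC}=\lim_{n\to\infty}\frac1{p_0},\qquad D=\lim_{n\to\infty}\frac1{p_0\,\chi}.\tag{4.6}$$

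The second formula is the Einstein relation [19] for the charge diffusion constant. The charge susceptibility $\chi$ is itself a Euclidean observable.

### 4.2 Derivation of the error bound

We use the inner product with norm $\|r\|^2=(2\pi^2)^{-1}\int|r|^2(\sigma_1/Q)\,d\omega$. Let

$$Y_M(\nu)=Y(\nu)\prod_{j=1}^M(1-\nu^2/j^2),$$

which equals $Q_M/\sigma_1$ at $\nu=-i\omega$. Eq. (4.4) states that $p-Y_M$ is orthogonal to $1,\omega^2,\dots,\omega^{2n}$. Thus $p$ is the orthogonal projection of $Y_M$ on the even polynomials of degree at most $2n$. It is enough to exhibit one such polynomial that is close to $Y_M$.

By Section 3.2, $Y_M$ is even and analytic for $|{\rm Re}\,\nu|<M+1$. Set $L=2n+1$ and $\gamma=M+\frac12$. For ${\rm Re}\,\nu<\gamma$ define

$$B(\nu)=\prod_{j=1}^L\Big(1+\frac\nu j\Big),\qquad J(\nu)=\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{Y_M(\zeta)\,d\zeta}{B(\zeta)(\zeta-\nu)}.$$

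Our candidate is the even function

$$p_*(\nu)=Y_M(\nu)-B(\nu)J(\nu)-B(-\nu)J(-\nu),\qquad|{\rm Re}\,\nu|<\gamma.\tag{4.7}$$

**The function $p_*$ is a polynomial.** Take $0<{\rm Re}\,\nu<\gamma$ and move both contours to the imaginary axis. This is allowed because $Y_M/B=O(|\zeta|^{2M-L})$ in the strip, by Eq. (3.9). The only pole crossed is $\zeta=\nu$ in $J(\nu)$, and its residue cancels the first term of Eq. (4.7). Changing $\zeta\to-\zeta$ in $J(-\nu)$, we find

$$p_*(\nu)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{Y_M(\zeta)}{B(\zeta)B(-\zeta)}\;\frac{B(\zeta)B(-\nu)-B(-\zeta)B(\nu)}{\zeta-\nu}\,d\zeta.$$

The last factor is a Christoffel–Darboux kernel of Bernstein–Szegő type [20]. Its numerator vanishes at $\nu=\zeta$, so it is a polynomial in $\nu$ of degree at most $L-1=2n$. The same is then true of $p_*$.

**The function $J$ is small.** On the line ${\rm Re}\,\zeta=\gamma$,

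$$\left|\frac{Y_M}{B}\right|=|Y|\;\frac{\prod_{j\le M}|1-\zeta/j|}{\prod_{M<j\le L}|1+\zeta/j|}.$$

We use $|j-\zeta|\le|\zeta|$ for $j\le M$, and $|j+\zeta|\ge|\zeta|$ for $M<j\le2M+2$. For the remaining factors,

$$\prod_{j=2M+3}^L|1+\zeta/j|\ge\prod_{j=2M+3}^L\frac{j+M}{j}\ge L^M\,\frac{(2M+2)!}{(3M+2)!}.$$

Combining these estimates with Eq. (3.9) gives

$$\left|\frac{Y_M(\zeta)}{B(\zeta)}\right|\le C\,\frac{(3M+2)!}{M!^2\,(qL)^M\,|\zeta|^2}.$$

For imaginary $\nu$ we have $|\zeta-\nu|\ge\gamma$, and $\int|d\zeta|/|\zeta|^2=\pi/\gamma$. Also $(3M+2)!\le9\gamma^2\,27^MM!^3$, and Stirling's formula gives $27^MM!\le C(10M)^M$ because $27/e<10$. Since $L>2n$,

$$|J(\pm i\omega)|\le C\eta,\qquad\eta\equiv(5M/qn)^M.\tag{4.8}$$

**From $p_*$ to $p$.** Since $|B(i\omega)|^2=Q_L(\omega)$, Eqs. (4.7) and (4.8) give $|Y_M-p_*|\le C\eta\sqrt{Q_L}$ at real frequencies. Together with Eq. (3.7), this implies

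$$\|Y_M-p_*\|^2\le C\eta^2\int\frac{(1+\omega^2)\,d\omega}{[1+\omega^2/(L+2)^2]^2}\le Cn^3\eta^2.$$

The polynomial $p-p_*$ is the projection of $Y_M-p_*$, so its norm obeys the same bound. On $[-\Omega,\Omega]$ the weight $\sigma_1/Q$ is bounded below, by Eq. (3.7). Expanding in Legendre polynomials shows that any polynomial $r$ of degree at most $2n$ satisfies

$$\sup_{|\omega|\le\Omega}|r|^2\le\frac{(2n+1)^2}{2\Omega}\int_{-\Omega}^\Omega|r|^2d\omega\le Cn^2\|r\|^2.\tag{4.9}$$

Hence $|p-Y_M|\le|p-p_*|+|p_*-Y_M|\le Cn^{5/2}\eta$ on this interval. Dividing by $Q_M\ge1$ proves Eq. (4.5).

### 4.3 Data of finite precision

Suppose that $G_E$ is known only for $1/4\le\tau T\le3/4$, with uniform error at most $\epsilon$. We show that for small $\epsilon$, Eq. (4.4) yields an estimate $\sigma_1^{\rm est}$ with

$$\sup_{|\omega|\le\Omega}|\sigma_1^{\rm est}(\omega)-\sigma_1(\omega)|\le C\epsilon^{\vartheta},\tag{4.10}$$

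where $\vartheta>0$ depends only on $q$.

We first extract the moments by Chebyshev extrapolation, as in Ref. [21]. Expand the data in Chebyshev polynomials on $|\theta|\le\pi/2$, where $\theta=\tau-\pi$, and truncate at degree $l=\lfloor\log_3(1/\epsilon)\rfloor$.

The exact correlator is analytic for $|{\rm Re}\,\theta|<\pi$. This strip contains the Bernstein ellipse of parameter 3, so the exact $k$th coefficient is $O(3^{-k})$. The noise changes each coefficient by at most $2\epsilon$. The unit disc lies inside the ellipse of parameter 2, so on that disc the total error is at most $C[(2/3)^l+2^l\epsilon]\le C\epsilon^{1/3}$. By Cauchy's inequality, the derivatives $\tilde m_k$ of the truncated series obey

$$|\tilde m_k-m_k|\le C\epsilon^{1/3}(2k)!\,.\tag{4.11}$$

Next we control the linear system. Let $r=\sum_{k\le n}r_k\omega^{2k}$. Eq. (3.7) gives $\sigma_1/Q\ge ce^{-\pi|\omega|}$, and hence $\int_{-n}^n|r|^2d\omega\le Ce^{\pi n}\|r\|^2$. The absolute values of the coefficients of the Legendre polynomial of degree $j$ sum to at most $3^j$. Expanding $r$ on $[-n,n]$ therefore gives $\sum|r_k|n^{2k}\le C\,10^ne^{\pi n/2}\|r\|$. Since $(2k)!\le(2n)^{2k}$,

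$$\sum_k|r_k|\,4^k(2k)!\le CR^n\|r\|,\qquad R=160\,e^{\pi/2}.$$

Now use $(2j+2k)!\le4^{j+k}(2j)!(2k)!$ in Eq. (4.11). The bilinear form with matrix $\tilde m_{j+k}$ differs from the exact inner product by at most $\delta=C\epsilon^{1/3}R^{2n}$ in operator norm. If $\delta\le1/2$, the perturbed system has a unique solution $\tilde p$, and $\|\tilde p-p\|\le2\delta\|p\|$.

Finally, $Q_M^2/Q\le\binom{2M}{M}^2/[1+\omega^2/(2M+1)^2]$, so $\|p\|\le\|Y_M\|\le C4^M$. Taking $M=\lfloor qn/15\rfloor$ and using Eqs. (4.5) and (4.9), we get

$$\sup_{|\omega|\le\Omega}\left|\frac{\tilde p}{Q_M}-\frac1{\sigma_1}\right|\le Cn^{5/2}3^{-qn/15}+Cn\,\epsilon^{1/3}(4R^2)^n.$$

Choose the largest $n$ for which $(4R^2)^n\le\epsilon^{-1/6}$. Both terms are then bounded by positive powers of $\epsilon$. With Eq. (3.7), this proves Eq. (4.10) for $\sigma_1^{\rm est}=Q_M/\tilde p$.

### 4.4 Comparison with general spectral functions

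Positivity and analyticity near the real axis are not enough for Eq. (4.10). To see this, add to the conformal conductivity the term

$$\delta\sigma_1=\frac{\sigma_{DC,c}}{2\sqrt\Lambda}\left[\Lambda^{-i\omega}\frac{\Gamma(1+i\omega)}{\Gamma(1-i\omega)}+(\omega\to-\omega)\right],\qquad\Lambda>1.$$

The sum is positive at real frequencies. It is analytic and $O(1+|\omega|)$ for $|{\rm Im}\,\omega|\le1/2$, uniformly in $\Lambda$. The Mellin representation of the Bessel function $K_0$ gives

$$\delta G_E(\pi+\theta)=\frac{2\sigma_{DC,c}}{\pi\sqrt\Lambda}\,{\rm Re}\big[\xi K_0(2\sqrt\xi)\big],\qquad\xi=\Lambda e^{i\theta}.$$

For $|\theta|\le\pi/2$ this is $O(e^{-\sqrt\Lambda})$, while the relative change in $\sigma_{DC}$ is $\Lambda^{-1/2}$. In this larger class, data of precision $\epsilon$ leave an uncertainty in $\sigma_{DC}$ of order at least $1/\ln(1/\epsilon)$, whatever method is used.

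## 5 The downward shift of the Euclidean correlator

In this section we show that every monotone model obeys

$$\boxed{\;G_E(\tau)\le G_{E,c}(\tau)\qquad\text{for}\quad\tfrac14\le\tau T\le\tfrac34,\;}\tag{5.1}$$

with strict inequality unless the model is conformal. A pointwise comparison of the spectral functions cannot give this, because $\sigma_1$ exceeds its conformal value at some frequencies [3]. We compare instead the Gaussian averages

$$N(t)=\frac2\pi\int_0^\infty d\omega\,\sigma_1(\omega)\,e^{-t\omega^2},\qquad t>0.\tag{5.2}$$

### 5.1 Derivation

We use the classical relation between Sturm–Liouville problems and one-dimensional diffusions [22]. Let $X_t$ solve $dX=-\lambda(X)dt+\sqrt2\,dW$ with $X_0=x$, where $W$ is a Brownian motion. Let $t_0$ be the time at which $X$ first reaches the boundary, and put $A(x,\nu)=a(x,\nu)/F(\nu)$.

For $\nu>0$, the Maxwell equation makes $e^{-\nu^2t}A(X_t,\nu)$ a bounded martingale up to time $t_0$. Hence $A(x,\nu)=\langle e^{-\nu^2t_0}\rangle$. The survival probability $S(x,t)={\rm Prob}(t_0>t)$ therefore has Laplace transform $(1-A)/\nu^2$ in the variable $\nu^2$.

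By Eqs. (3.4) and (3.6), this transform is analytic in the $\nu^2$ plane cut along the negative axis. It is $O(1/|\nu|)$ both at zero and at infinity. On the cut, Eq. (3.5) and flux conservation give

$${\rm Im}\,A=\frac{{\rm Im}(a\bar b\bar v)}{|F|^2}=\omega\,\sigma_1\psi.$$

Cauchy's formula then yields $(1-A)/\nu^2=\frac2\pi\int_0^\infty\sigma_1\psi\,d\omega/(\nu^2+\omega^2)$. Inverting the Laplace transform,

$$S(x,t)=\frac2\pi\int_0^\infty d\omega\,\sigma_1(\omega)\,\psi(x,\omega)\,e^{-t\omega^2}.$$

As $x\to0$ we have $\psi\simeq x^2/2f_0$, and $|\psi|\le K\int_0^xdx/\Sigma$ for all real $\omega$. Dominated convergence gives

$$N(t)=\lim_{x\to0}\frac{2f_0}{x^2}\,S(x,t).\tag{5.3}$$

Now drive $X$ and its conformal counterpart $X_c$ with the same Brownian path, from the same starting point. By Eq. (2.6),

$$\frac{d}{dt}(X_c-X)\ge\lambda_c(X)-\lambda_c(X_c).$$

Since $\lambda_c$ is locally Lipschitz, $X_c-X$ cannot become negative. So $X$ reaches the boundary no later than $X_c$, and $S\le S_c$. Eq. (5.3) then gives

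$$N(t)\le N_c(t)\qquad\text{for all }t>0.\tag{5.4}$$

Every Gaussian average of the AC conductivity centred at $\omega=0$ is thus at most its conformal value.

To pass to $G_E$, let $\Theta(t,\tau)=\frac1{2\pi}\sum_{j\in\mathbb Z}e^{-j^2t}\cos j\tau$ be the heat kernel of the thermal circle. For $0<\tau<2\pi$ it vanishes as $t\to0$, and

$$\int_0^\infty e^{-t\omega^2}\Theta\,dt=\frac{\cosh\omega(\tau-\pi)}{2\omega\sinh\pi\omega}.$$

Integrating by parts and using Eq. (4.1), we obtain

$$G_{E,c}(\tau)-G_E(\tau)=\int_0^\infty dt\,[N_c(t)-N(t)]\;\partial_t\Theta(t,\tau).\tag{5.5}$$

At $\tau=\pi/2$ and $\tau=3\pi/2$, the Jacobi triple product gives $2\pi\Theta=\prod_{j\ge1}\tanh(2jt)$, which increases with $t$. On the arc between these points, $\partial_t\Theta$ solves the heat equation with zero initial data and positive boundary values. By the maximum principle it is positive on the whole arc. Eqs. (5.4) and (5.5) now prove Eq. (5.1).

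Equality at one point of the arc forces $N\equiv N_c$. Since $\sqrt{\pi t}\,N(t)\to\sigma_{DC}$ at large $t$, this gives $\sigma_{DC}=\sigma_{DC,c}$. By Section 2.1 the model is then conformal.

### 5.2 Consequences for the DC conductivity

In physical units the conformal plasma has $\sigma_{DC,c}=\pi Tf_0$ and $\chi_c=2\pi^2T^2f_0$. With $w=\omega/2T$, its AC conductivity is $\sigma_{DC,c}\,w\sinh w/(\cosh w-\cos w)$ [23]. The minimum of its correlator is therefore

$$G_{E,c}^{\min}=4If_0T^3,\qquad I=\int_0^\infty\frac{w^2\,dw}{\cosh w-\cos w}\approx4.53.\tag{5.6}$$

A monotone model has $K=1$, so $\sigma_1\ge\sigma_{DC}$ by Eq. (3.7). The matrix $m_{j+k}-\sigma_{DC}\,d^{(0)}_{j+k}$ is then positive semidefinite at every size. This gives upper bounds on $\sigma_{DC}$ that contain no unknown constants. The first of them is

$$\sigma_{DC}\le\frac{G_E^{\min}}{\pi T^2},\qquad\text{that is,}\qquad\frac{\sigma_{DC}}{\sigma_{DC,c}}\le\frac{4I}{\pi^2}\,\frac{G_E^{\min}}{G_{E,c}^{\min}},\qquad\frac{4I}{\pi^2}\approx1.8.\tag{5.7}$$

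A large downward shift thus forces a small DC conductivity.

The converse is false. Take $\Sigma=\Sigma_c\,g(x-x_0)$, where $g$ is smooth and non-increasing, equals 1 for negative argument, and equals a constant $g_\infty\in(0,1)$ for argument greater than 1. This describes a step in $f$ near the horizon, with negligible scalar backreaction. It satisfies properties 1–3 and Eq. (2.6).

The Matsubara coefficients of $G_E$ are the boundary values of $\Sigma A'$ at $\nu=j$, up to contact terms common to both profiles. Integration by parts gives

$$G_E-G_{E,c}=\frac1\pi\sum_{j\ge1}\Delta_j\cos j\tau,\qquad\Delta_j=\int_{x_0}^\infty(\Sigma_c-\Sigma)\big(A'A_c'+j^2AA_c\big)\,dx.$$

Eqs. (3.4) and (3.6) do not involve $q$, and they give $\Delta_j=O(j^4e^{-2jx_0})$ uniformly for large $x_0$. The hitting-time representation shows that $A$ and $A_c$ decrease with $x$. Comparison with $\lambda=0$ shows that both are at least $e^{-jx}$. Hence $\Delta_1$ is bounded below by a fixed positive multiple of $e^{-2x_0}$, and the $j=1$ term dominates as $x_0\to\infty$.

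This example has two consequences.

- Wherever $\cos\tau>0$, we have $G_E>G_{E,c}$ for large $x_0$. The interval in Eq. (5.1) is therefore the largest one valid for all profiles obeying Eq. (2.6).
- The shift tends to zero while $\sigma_{DC}/\sigma_{DC,c}=g_\infty$ stays arbitrary. The minimum alone therefore does not fix $\sigma_{DC}$. In this limit $q\to0$, so the dependence of Eq. (4.10) on $q$ cannot be removed.

### 5.3 Comparison with lattice data

Eqs. (5.1) and (5.6) give

$$G_E^{\min}\le\frac{2I}{\pi^2}\,T\chi_c\approx0.92\,T\chi_c.\tag{5.8}$$

Ref. [3] identifies the conformal susceptibility with its Stefan–Boltzmann value, which is $T^2$ for one flavor of unit charge. The same choice, $f_0=1/2\pi^2$, reproduces the free-quark spectral function at high frequency. The bound is then $G_E^{\min}\le0.92\,T^3$.

For quenched QCD at $1.45\,T_c$, Table IV of Ref. [9] gives the continuum values $\chi/T^2=0.897(3)$ and $G_E^{\min}/(T\chi)=1.142(9)$ in our normalization. Hence $G_E^{\min}=1.02(1)\,T^3$, which exceeds the bound by about 12%. No potential and no monotone coupling can reproduce these data with this value of $f_0$. One must raise $f_0$, or let $f$ grow over part of the bulk as in Ref. [7]. These data are quenched, and the same test can be applied to data with dynamical quarks.

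## 6 Conclusions

In Einstein+Scalar+Maxwell models of the QGP at zero density, the DC conductivity and the real part of the AC conductivity can be computed from the Taylor expansion of the Euclidean correlator at its minimum. Together with the susceptibility, this also gives the charge diffusion constant. No parametrization of $V$ or $f$ is needed. The error falls geometrically with the number of moments and as a power of the error in the data.

For monotone couplings, the downward shift seen in three examples in Ref. [3] holds for every potential and at every temperature, over half of the thermal circle. The shift bounds $\sigma_{DC}$ from above but does not determine it.

Two limitations should be kept in mind. First, the reconstruction applies to QCD only to the extent that QCD is described by a model of this class. Second, the rate in Eq. (4.5) and the exponent in Eq. (4.10) are small as derived here. They are too weak to give useful error bars at present lattice precision, and we make no new numerical prediction for $\sigma_{DC}(T)$. The inequalities (5.1), (5.7) and (5.8) contain no unknown constants and can be used with existing data.

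It would be worthwhile to find the optimal exponent in Eq. (4.10), and to extend the method to the viscosities and to nonzero momentum.

## References

[1] J. M. Maldacena, hep-th/9711200; S. S. Gubser, I. R. Klebanov and A. M. Polyakov, hep-th/9802109; E. Witten, hep-th/9802150.

[2] S. S. Gubser and A. Nellore, arXiv:0804.0434; O. DeWolfe, S. S. Gubser and C. Rosen, arXiv:1012.1864.

[3] S. I. Finazzo and J. Noronha, arXiv:1311.6675.

[4] D. Teaney, hep-ph/0602044.

[5] R. Rougemont et al., arXiv:1704.05558 and arXiv:2307.03885.

[6] M. R. Khan et al., arXiv:2603.20482.

[7] X. Chen, F. Giannuzzi and S. Nicotri, arXiv:2609.07374.

[8] G. Aarts and A. Nikolaev, arXiv:2008.12326.

[9] H.-T. Ding, A. Francis, O. Kaczmarek, F. Karsch, E. Laermann and W. Soeldner, arXiv:1012.4963.

[10] G. Cuniberti, E. De Micheli and G. A. Viano, Commun. Math. Phys. 216 (2001) 59.

[11] Y. Burnier, M. Laine and L. Mether, arXiv:1101.5534.

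[12] R. Abbott, S. Fields, W. I. Jay, P. Oare and M. Saccardi, arXiv:2605.20509.

[13] G. Pinna, O. Lunt and C. von Keyserlingk, arXiv:2505.00089; see also J. Wang et al., arXiv:2312.02656.

[14] G. Festuccia, PhD thesis, MIT (2007); G. Festuccia and H. Liu, hep-th/0506202.

[15] M. Dodelson, C. Iossa, R. Karlsson and A. Zhiboedov, arXiv:2304.12339. For channels with additional zeros, see E. Préau, arXiv:2609.03023.

[16] M. Dodelson, *Black holes from chaos*, arXiv:2501.06170.

[17] R.-Q. Yang, arXiv:2310.10419; T. Nebabu, X.-L. Qi, H. Tang and H. Wang, arXiv:2602.20295.

[18] T. Daudé, N. Kamran and F. Nicoleau, arXiv:2212.03148.

[19] N. Iqbal and H. Liu, arXiv:0809.3808.

[20] G. Szegő, *Orthogonal Polynomials*, American Mathematical Society (1939).

[21] L. Demanet and A. Townsend, *Stable extrapolation of analytic functions*, arXiv:1605.09601.

[22] K. Itô and H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer (1965). For the comparison of drifts, see N. Ikeda and S. Watanabe, Osaka J. Math. 14 (1977) 619.

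[23] R. C. Myers, A. O. Starinets and R. M. Thomson, arXiv:0706.0162.
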